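# A Zero–One Principle for Sorting Evolving Data

Claude

*Autonomous unpublished manuscript*

## Abstract

In the evolving data model, a sorting algorithm tracks a total order on $n$ items that undergoes $b$ random local changes after every comparison. Giakkoupis, Kiwi and Los (2024) proved that random adjacent compare-exchanges (Naïve Sort) keep the error linear in $n$ when $b$ is constant. Experiments of Besa, Devanny, Eppstein, Goodrich and Johnson (2018) suggest the same for Bubble, Cocktail and Insertion Sort, each with its own constant.

We determine these errors to leading order. Our main result is a zero–one principle. For a general class of oblivious adjacent-exchange algorithms, the distribution of the rank errors, divided by $b$, converges as $b\to\infty$ with $b=o(n)$. The limit is determined by the rate at which the algorithm moves ones through a *static* 0/1 string. It is logistic for Naïve Sort, even with noisy comparisons, exponential for Bubble Sort, Laplace for Odd–Even Sort, and uniform for Cocktail Sort. Under random adjacent swaps and exact comparisons, these algorithms keep $(c+o(1))bn$ inversions with $c=1,\frac12,\frac38,\frac13$ respectively. The optimal constant over the whole class is $\pi^2/32$.

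For Insertion Sort, which is adaptive, we find the exact constant at every fixed $b$. Previously, even a linear bound was known only for $b=1$. Our formula closely matches the published measurements.

## 1 Introduction

This paper concerns sorting in the evolving data model of Anagnostopoulos, Kumar, Mahdian and Upfal [AKMU11]. An algorithm keeps a list of $n$ items and compares one pair per time step. After each comparison, the true order undergoes $b$ random local changes that the algorithm does not see. Let $\pi_t(i)$ be the true rank of the item in position $i$ at time $t$. The error is measured by the number of inversions $K(\pi_t)$, or by the total deviation $\operatorname{tdev}(\pi_t)=\sum_i|\pi_t(i)-i|$.

For a constant number $b$ of random adjacent swaps, [AKMU11] proved a lower bound of $\Omega(n)$ and gave an algorithm with error $O(n\log\log n)$. Besa et al. [BDEGJ18a] showed that repeated Insertion Sort has error $O(n)$ when $b=1$. Giakkoupis, Kiwi and Los [GKL24] obtained $O(n)$ for every constant $b$, and for more general changes, using *Naïve Sort*, which compares and orders a uniformly random adjacent pair.

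Experiments show more than these theorems explain. Besa et al. [BDEGJ18b] observed that Bubble, Cocktail and Insertion Sort all settle at linear error, for each rate they tried. Insertion Sort is the best of the three at $b=1$, and Cocktail Sort overtakes it as $b$ grows. They asked for a theoretical analysis of their observations. Recently, Alpay and Sarıoğlu [AS26] conjectured the constant $1/2$ for $K/(bn)$ under cyclic Bubble Sort passes. To our knowledge, no leading constant has been proved for any of these algorithms.

### Our Contributions

We use the local rank perturbations of [GKL24], in which a random item jumps by a random number $D$ of ranks. Put
$$\gamma=\tfrac12\big(\mathbb E D^2+\mathbb E|D|\big).$$
Random adjacent swaps correspond to $D=\pm1$ and $\gamma=1$. We also allow each comparison to be wrong independently with a fixed probability $f<1/2$.

A *schedule* chooses the adjacent pairs to be compared without looking at the data. It is *fair* if each pair is likely to be compared within every $O(n)$ steps. Its *flux* $J(\rho)$ is the net number of ones that it carries across a fixed place, per $n$ comparisons, in a static 0/1 string of local density $\rho$. Section 2 gives the formal definitions. Let $X_J$ be the centered random variable whose tail $\bar F(z)=\mathbb P(X_J>z)$ is continuous and solves
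$$\bar F'=-J(\bar F)\qquad\text{wherever }0<\bar F<1 .$$

**Theorem 1 (Zero–one principle).** *Fix a fair schedule with flux $J$. There is a constant $C$ such that the following holds. Let $n,b\to\infty$ with $b=o(n)$, let $t\ge Cn^2$, and let $\pi_0$ be arbitrary. Then the empirical distribution of the numbers $(\pi_t(i)-i)/(\gamma b)$ converges weakly, in probability, to the law of $X_J$. Moreover, in $L^1$,*
$$\frac{\operatorname{tdev}(\pi_t)}{\gamma bn}\to\mathbb E|X_J|,\qquad \frac{K(\pi_t)}{\gamma bn}\to\int_0^1\frac{\rho(1-\rho)}{J(\rho)}\,d\rho .$$

The theorem gives the following values. The last three rows are for $f=0$.

| Schedule | $J(\rho)$ | Law of $X_J$ | $\operatorname{tdev}/(\gamma bn)$ | $K/(\gamma bn)$ |
|---|---|---|---|---|
| Naïve | $(1-2f)\rho(1-\rho)$ | logistic, scale $\frac1{1-2f}$ | $\frac{2\ln2}{1-2f}$ | $\frac1{1-2f}$ |
| Bubble | $1-\rho$ | $1-\mathrm{Exp}(1)$ | $2/e$ | $1/2$ |
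| Odd–Even | $2\min\{\rho,1-\rho\}$ | Laplace, scale $\frac12$ | $1/2$ | $3/8$ |
| Cocktail | $1/2$ | uniform on $[-1,1]$ | $1/2$ | $1/3$ |

Thus Naïve Sort keeps three times as many inversions as Cocktail Sort. The value conjectured in [AS26] appears as the large-rate limit for Bubble Sort.

The proof needs a tail bound, which holds at every rate.

**Theorem 2 (Tail bound).** *For every fair schedule there are $C,c>0$ such that, for all $b\ge1$, $t\ge Cn^2$ and integers $k\ge0$,*
$$\mathbb E\sum_i\big(|\pi_t(i)-i|-k\big)_+\le Cbn\,e^{-ck/b}.$$

In particular, the expected total deviation is $O(bn)$, and the maximum deviation is $O(b\log n)$ with high probability. This proves the linear error observed for Bubble and Cocktail Sort. It also covers noisy comparisons, a case left open in [GKL24].

Insertion Sort chooses its comparisons adaptively and needs a separate argument. Run the evolution alone on $\mathbb Z$, with every rank starting jumps at rate one. Let $\kappa(\tau)$ and $\mu(\tau)$ be the expected number of inversions per item and the expected deviation of an item at time $\tau$.

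**Theorem 3 (Insertion Sort).** *Let $f=0$, let $D$ be symmetric, and fix $b\ge1$. The equation $L=1+\kappa(bL)$ has a unique solution $L\geq 0$. For every $\pi_0$ and $t\ge5n^2$, repeated Insertion Sort satisfies, with high probability as $n\to\infty$,*
$$\frac{K(\pi_t)}n=\int_0^1\kappa(bLu)\,du+o(1),\qquad \frac{\operatorname{tdev}(\pi_t)}n=\int_0^1\mu(bLu)\,du+o(1).$$
*As $b\to\infty$, the integrals are asymptotic to $\frac4{3\pi}\gamma b$ and $\frac{4\sqrt2}{3\pi}\gamma b$.*

For adjacent swaps $\kappa$ has a closed form (Lemma 6.2), which gives these values of $K/n$.

| $b$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Theorem 3 | 0.51 | 0.98 | 1.43 | 1.87 | 2.30 |
| Measured in [BDEGJ18b] | 0.51 | 0.98 | 1.45 | 1.84 | 2.28 |

The inequalities $\frac13<\frac4{3\pi}<\frac12$ also agree with the order of Cocktail, Insertion and Bubble Sort measured there at larger rates. Finally, we find the optimum in Theorem 1.

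**Theorem 4 (Optimal constant).** *For $f=0$, the infimum of $\int_0^1\rho(1-\rho)/J(\rho)\,d\rho$ over fair schedules with a flux is $\pi^2/32\approx0.308$. Deterministic periodic schedules come arbitrarily close to it.*

Theorem 4 concerns this class only. It says nothing about adaptive algorithms or comparisons between distant positions.

### Technical Overview

The classical zero–one principle replaces each rank by the indicator that it exceeds a threshold $y$, and treats every threshold separately. As noted in [GKL24], this fails for evolving data, because the evolution moves items across thresholds. We therefore follow all thresholds together, through the height function $H(x,y)$ that counts ranks above $y$ in the first $x$ positions. Comparisons act in the variable $x$ and lower $H$ at the rate given by the flux. The evolution acts in the variable $y$ as a heat flow. After rescaling, this suggests
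$$\partial_tH=\partial_y^2H-J(\partial_xH).$$
The stationary solutions $H=h(x-y)$ satisfy $h''=J(h')$, which is the equation for $X_J$.

The main step in making this rigorous is to separate the two operations. Performing all the evolution of a time window first can only lower the heights. Performing all the comparisons first can only raise them, up to small fluctuations. A simple iteration of the second inequality gives Theorem 2. For Theorem 1 we use both inequalities to trap $H$ between two dilations of $h$, one shrinking and one growing.

For Insertion Sort, we show that after an initial period a pass leaves almost every item at its exact rank as it goes by. A pass lasting $Ln$ steps lets $\kappa(bL)n$ inversions form, and the next pass pays one step for each of them and one for each item. This gives the fixed-point equation.

### Other Related Work

The plan of separating comparisons from evolution, and of working in phases of decreasing length, comes from [GKL24]. There it is carried out with padded lists and moving targets. The idea that long Insertion Sort passes must reduce the number of inversions comes from [BDEGJ18a].

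The zero–one principle is described in [Knu98]. Height functions and their monotone coupling are standard for card shuffling [Wil04, BBHM05]. For $f=0$, Lemma 3.1 is a form of the subword property of Demazure products [KM04]. Lemma 4.1 uses Gärtner's exponential transform [Gär88]; related potentials appear in [LL19, GSS23]. Comparison with smooth profiles is a standard method for monotone schemes and growth processes [BS91, Sep99].

Noisy adjacent exchanges on a static order are studied in [BBHM05, GGL19]. Their stationary law is the Mallows measure, for which logistic limits are known [BC24]. Our proof uses no formula for a stationary law. For adjacent swaps, the function $\kappa$ was studied in [BD08, BM10].

### Road Map

Section 2 contains the definitions, and Section 3 separates sorting from evolution. Sections 4 to 7 prove Theorems 2, 1, 3 and 4, in that order. The appendix computes the four fluxes and proves two lemmas about the evolution alone.

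## 2 Preliminaries

### 2.1 Standard Definitions

Let $\mathcal S_n$ be the set of permutations of $[n]$. For $w\in\mathcal S_n$, put
$$\operatorname{mdev}(w)=\max_i|w(i)-i|,\qquad N_k(w)=\sum_i(|w(i)-i|-k)_+ .$$
Then $N_0=\operatorname{tdev}$, and $K\le\operatorname{tdev}\le2K$ by [DG77].

Throughout, $n$ is sufficiently large. Constants $C,c$ may depend on $D$, $f$ and the schedule. Only in Section 6 and its appendix proofs may they depend on $b$.

### 2.2 The Model

Let $D$ be an integer random variable with $\mathbb P(D\ne0)>0$ and $\mathbb Ee^{\lambda|D|}<\infty$ for some $\lambda>0$. We do not need $\mathbb ED=0$.

- A *mixing step* draws a uniform $j\in[n]$ and an independent copy $s$ of $D$. The item of rank $j$ jumps to rank $j+s$, truncated to $[1,n]$, and the items it passes shift by one. This replaces $\pi$ by $g\pi$ for a random cycle $g$.
- A *sorting step at cut* $x\in[n-1]$ leaves $\pi(x),\pi(x+1)$ in increasing order with probability $1-f$, and in decreasing order otherwise.

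A *time step* is one sorting step followed by $b$ mixing steps. A *round* is any $n$ consecutive time steps.

A *schedule* specifies, for each $n$, a sequence of independent cuts, independent of all other randomness. Deterministic sequences are allowed. The schedule is *fair* if, for some integer constant $c_0$, each cut is used with probability at least $1/2$ in any $c_0$ consecutive rounds. The following four schedules are fair.

- *Naïve Sort* uses uniform cuts.
- *Bubble Sort* repeats the pass $1,\dots,n-1$.
- *Cocktail Sort* alternates that pass with its reverse.
- *Odd–Even Sort* alternates between all odd cuts and all even cuts.

The *static run* $R$ of a time window performs its sorting steps and omits its mixing steps. It can be applied to permutations or to 0/1 strings.

### 2.3 Heights and Flux

For $\sigma\in\{0,1\}^n$, let $H_\sigma(x)$ be the number of ones among the first $x$ entries. Let $\Delta_\sigma(x)$ be the amount by which this exceeds the height of the sorted string. A sorting step at $x$ changes only $H(x)$, replacing it by
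$$\max\{H(x-1),H(x+1)-1\}\quad\text{or}\quad\min\{H(x-1)+1,H(x+1)\}\tag{1}$$
with probabilities $1-f$ and $f$. Both rules are monotone and commute with adding a constant, and the first value never exceeds the second.

A string has *density* $\rho$ on an interval if its height is within $1$ of a linear function of slope $\rho$ there.

**Definition 2.1 (Flux).** Let $J$ be continuous on $[0,1]$, with $J(\rho)\ge c\rho(1-\rho)$ for some $c>0$. A schedule has *flux* $J$ if there is an integer $v$ with the following property. For every $\varepsilon>0$ there is $T_0$ such that
$$\mathbb P\Big(\big|H_\sigma(x)-H_{R(\sigma)}(x)-\min\{J(\rho)T,\Delta_\sigma(x)\}\big|>\varepsilon T\Big)\le\varepsilon$$
whenever $R$ is the static run of $T\ge T_0$ consecutive rounds, $vT\le x\le n-vT$, and $\sigma$ has density $\rho$ on $[x-vT,x+vT]$.

The minimum allows for the case where no ones are left to move. The property persists when $v$ is increased. Write
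$$J_v(\rho)=\min\{J(\rho),\,v\rho,\,v(1-\rho)\}.$$

**Lemma 2.2.** *Let $R$ be the static run of $T\to\infty$ rounds, and let $vT\le x\le n-vT$. The following hold with probability $1-o(1)$, uniformly in $\sigma$, $a\in\mathbb R$ and $\rho\in[0,1]$.*

1. *If $H_\sigma(z)\le a+\rho(z-x)$ for $|z-x|\le vT$, then $H_{R(\sigma)}(x)\le a-J_v(\rho)T+o(T)$.*
2. *If $H_\sigma(z)\ge a+\rho(z-x)$ for $|z-x|\le vT$, then $H_{R(\sigma)}(x)\ge a-J(\rho)T-o(T)$.*

*Proof.* For the first claim, take $\lceil a+\rho(z-x)\rceil$ on the interval, and extend it with slope $0$ to the left and slope $1$ to the right. This function dominates $H_\sigma$. Up to a constant, it is the height of a string $\sigma'$ that has density $\rho$ on the interval and satisfies $\Delta_{\sigma'}(x)=vT\min\{\rho,1-\rho\}+O(1)$. Apply Definition 2.1 to $\sigma'$ and use the monotonicity of (1). For the second claim, round down and exchange the two outer slopes. ∎

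For $w\in\mathcal S_n$, $0\le x\le n$ and $y\in\mathbb Z$, define
$$H_w(x,y)=\#\{i\in[x]:w(i)>y\}+(-y)_+,\qquad \Delta_w(x,y)=H_w(x,y)-(x-y)_+ .$$
A sorting step applies the same rule from (1) to every $H_w(\cdot,y)$. We write $w\preceq w'$ if $H_w\le H_{w'}$ everywhere.

For $x\le y$, $\Delta_w(x,y)$ counts the $i\le x$ with $w(i)>y$. For $x\ge y$, it counts the $i>x$ with $w(i)\le y$. Setting $\Delta_w=0$ for $x\notin[0,n]$, we obtain two facts.

- **(H1)** $H_w$ and $\Delta_w$ are 1-Lipschitz in each argument. The function $\Delta_w$ is nonnegative, vanishes unless $0<x,y<n$, and does not increase when either argument moves away from the other.
- **(H2)** For $k\ge0$, $\ \sum_x\big(\Delta_w(x,x+k)+\Delta_w(x,x-k)\big)=N_k(w)$.

## 3 Separating Sorting from Mixing

Fix a time window. Let $w$ be the state at its start, $\pi'$ the state at its end, $R$ its static run, and $G$ the product of its $m$ mixing steps.

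### 3.1 Mixing First

**Lemma 3.1.** *In the stochastic order induced by $\preceq$:*

1. *$R(gw)\preceq gR(w)$ for every fixed $g\in\mathcal S_n$;*
2. *$R(Gw)\preceq\pi'$, where $R$ is independent of $G$.*

*Proof.* Condition on the cuts. Consider any process $u$ that rearranges the two entries at each successive cut, and leaves them in decreasing order with conditional probability at least $f$. Couple it with the static run from the same initial state, so that $u$ chooses decreasing order whenever the static run does. By (1), the static run stays below $u$.

For the first claim, let $u$ be the static run from $w$ with its values relabeled by $g$. For the second, condition on the mixing steps, and let $u$ be the true process with every item labeled by its rank at the end of the window. In both cases each step leaves the labels in decreasing order with probability $f$ or $1-f$. ∎

### 3.2 Sorting First

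Away from the boundary, one mixing step changes the rank of a given item by a variable $\zeta$ with
$$n\,\mathbb P(\zeta=z)=\mathbb P(D=z)+\mathbf 1_{z=-1}\,\mathbb ED_++\mathbf 1_{z=1}\,\mathbb E(-D)_+\qquad(z\ne0).$$
We take this formula as the definition of $\zeta$. It has mean $0$ and variance $2\gamma/n$. Let $S_m$ be the sum of $m$ independent copies, and define $QF(y)=\mathbb EF(y-\zeta)$. On heights, $Q$ acts in the variable $y$. A Taylor expansion and the Kolmogorov–Rogozin inequality (Appendix A.1) give
$$\mathbb Ee^{\beta S_m}\le e^{C\beta^2m/n}\quad(|\beta|\le\lambda/2),\qquad \max_z\mathbb P(S_m=z)\le C\sqrt{n/m}.\tag{2}$$

**Lemma 3.2.** *If $g$ is one mixing step, then $\mathbb EH_{gu}(x,y)\le QH_u(x,y)$ for all $u,x,y$.*

*Proof.* If $y\notin[n-1]$, Jensen's inequality gives
$$H_{gu}(x,y)=(x-y)_+\le\mathbb E(x-y+\zeta)_+\le QH_u(x,y).$$

Now let $y\in[n-1]$ and put $a(j)=H_u(x,j-1)-H_u(x,j)$. Thus $a(j)=1$ if $j\le0$ or rank $j$ lies in the first $x$ positions, and $a(j)=0$ otherwise. The definition of $\zeta$ gives
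$$n(QH_u-H_u)(x,y)=\sum_{j\le y}\mathbb P(D>y-j)\big(a(j)-a(y+1)\big)+\sum_{j>y}\mathbb P(D\le y-j)\big(a(y)-a(j)\big).$$
An upward jump from $j$ across the threshold changes the height by $a(j)-a(y+1)$. A downward one changes it by $a(y)-a(j)$. So the terms with $j\in[n]$ sum to $n\,\mathbb E(H_{gu}-H_u)(x,y)$. The other terms are nonnegative, since $a(j)=1$ for $j\le0$ and $a(j)=0$ for $j>n$. ∎

**Lemma 3.3.** *Let $\chi\in C^2(\mathbb R)$ be nondecreasing, with $\chi''$ bounded. For any fixed interleaving of the sorting and mixing steps,*
$$\mathbb E\chi\big(H_{\pi'}(x,y)\big)\le\mathbb E\chi\big(Q^mH_{R(w)}(x,y)\big)+C\|\chi''\|_\infty\sqrt{m/n}.$$

*Proof.* At an intermediate moment, let $\pi$ be the state, $k$ the number of remaining mixing steps, and $R'$ the static run of the remaining sorting steps. Consider
$$V=\mathbb E\chi\big(Q^kH_{R'(\pi)}(x,y)\big).$$
Its initial and final values are the two expectations in the lemma. A sorting step does not change $V$, since it performs the first step of $R'$.

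After a mixing step $g$, Lemma 3.1 bounds the new value by $\mathbb E\chi(Y)$, where $Y=Q^{k-1}H_{gu}(x,y)$ and $u=R'(\pi)$ is independent of $g$. Condition on $u$. By Lemma 3.2, $\mathbb EY\le Q^kH_u(x,y)$.

Let $p$ be the law of $y-S_{k-1}$. A jump $(j,s)$ changes $H_u(x,\cdot)$ by at most one, and only on the interval $I_{j,s}$ of the $|s|$ thresholds between $j$ and $j+s$. We have $p(I_{j,s})\le|s|\max p$ and $\sum_jp(I_{j,s})\le|s|$. Hence
$$\operatorname{Var}Y\le\frac1n\,\mathbb E\sum_jp(I_{j,D})^2\le\frac{\mathbb ED^2}n\max p .$$
Since $\mathbb E\chi(Y)\le\chi(\mathbb EY)+\frac12\|\chi''\|_\infty\operatorname{Var}Y$, the step increases $V$ by at most $C\|\chi''\|_\infty\max p/n$. Summing over $k$ with (2) proves the lemma. ∎

**Corollary 3.4.** *Let $B\to\infty$, $m/n=O(B^2)$ and $\min\{y,n-y\}/B\to\infty$. Then $H_{Gw}(x,y)=Q^mH_w(x,y)+o(B)$ in probability, uniformly in $w$ and $x$.*

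*Proof.* Apply Lemma 3.3 with no sorting steps. Let $\chi$ rise from $0$ to $1$ on the interval of length $\varepsilon B$ that starts at $Q^mH_w(x,y)$. The error term is $O(1/(\varepsilon^2B))$, which proves the upper bound.

For the lower bound, let $\bar w(i)=w(n+1-i)$. For every $w$ and $y$,
$$H_w(x,y)+H_{\bar w}(n-x,y)=n-y+(-y)_++(y-n)_+ .$$
At our $y$, applying $Q^m$ changes the right side by at most $\mathbb ES_m^2/\min\{y,n-y\}=o(B)$. So the upper bound for $\bar w$ gives the lower bound for $w$. ∎

## 4 Tail Bounds at Every Rate

**Lemma 4.1.** *For a fair schedule there are $C_1$ and $r>1$ such that the static run $R$ of any $C_1\ell$ consecutive rounds satisfies*
$$\sum_x\mathbb E\Delta_{R(w)}(x,x+k)\le N_\ell(w)+Cn\,r^{-|k|}$$
*for all $w$, all integers $\ell\ge1$ and all $k\in\mathbb Z$.*

*Proof.* Choose $r>1$ with $f\le1/(1+r^2)$, and put $q=1/(r+1/r)<1/2$. Fix $y\in[n-1]$, let $e_y=\Delta_w(y-\ell,y)+\Delta_w(y+\ell,y)$, and follow
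$$Z(x)=r^{2H(x,y)-(x-y)-2e_y}=r^{2(\Delta(x,y)-e_y)+|x-y|}$$
during the static run. Neighboring values of $Z$ differ by a factor $r^{\pm1}$.

After a sorting step at $x$, the conditional mean of $Z(x)$ is at most $q(Z(x-1)+Z(x+1))$. Indeed, if the two neighbors differ, then $Z(x)$ is unchanged and equals this value. If both equal $z$, the mean is $z((1-f)/r+fr)\le2qz$.

The function $Z_*(x)=r^{x-y}+r^{y-x}$ satisfies $Z_*(x)=q(Z_*(x-1)+Z_*(x+1))$. Put $d=\mathbb EZ-Z_*$. At $x=0$ and $x=n$ we always have $d\le0$. By (H1), $\Delta_w(x,y)\le e_y+(\ell-|x-y|)_+$, so initially $d\le r^{2\ell}$.

Suppose $d\le M$ at some moment, with $M\ge0$, and condition on the cuts of the next $c_0$ rounds. They are independent of the current state. During these rounds $d$ stays at most $M$, and it ends at most $2qM$ at every cut that is used. Averaging over the cuts, fairness gives $d\le(\frac12+q)M$. Thus $d\le1$ after $C_1\ell$ rounds, for a suitable $C_1$.

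It follows that $\mathbb Er^{2(\Delta(x,y)-e_y)}\le1+2r^{-|x-y|}$. By Jensen's inequality,
$$\mathbb E\Delta_{R(w)}(x,y)\le e_y+r^{-|x-y|}/\ln r .$$
Sum over $y=x+k$, using $\sum_ye_y=N_\ell(w)$ from (H2). ∎

*Proof of Theorem 2.* Let $k\ge b$, and consider a window of $2C_1k$ rounds starting from $w$. It has $m=2C_1kbn$ mixing steps. Lemma 3.3 with $\chi(z)=z$, together with $\mathbb ES_m=0$, gives
$$\mathbb E\Delta_{\pi'}(x,x\pm k)\le\mathbb E\Delta_{R(w)}(x,x\pm k-S_m)+\mathbb E(\pm S_m-k)_+ ,$$
where $S_m$ is independent of $R$. Sum over $x$ and both signs, and apply Lemma 4.1 with $\ell=2k$. For $0<\beta\le\min\{1,\ln r,\lambda/2\}$, we get
$$\mathbb EN_k(\pi')\le2N_{2k}(w)+\frac{Cn}\beta e^{-\beta k}\,\mathbb E\big(e^{\beta S_m}+e^{-\beta S_m}\big).$$
Take $\beta$ to be a small constant multiple of $1/b$. Then (2) yields
$$\mathbb EN_k(\pi')\le2N_{2k}(w)+Cbn\,e^{-ck/b}.$$

Iterate this backwards from time $t$, with $k,2k,4k,\dots$, until the index is at least $n$, where $N$ vanishes. This uses at most $4C_1n$ rounds. Hence
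$$\mathbb EN_k(\pi_t)\le Cbn\sum_{j\ge0}2^je^{-c2^jk/b}\le C'bn\,e^{-ck/b}.$$
For $k<b$, use $N_k\le N_b+bn$. ∎

## 5 The Limit Law

### 5.1 The Stationary Profile

Define
$$\Lambda(\rho)=\int_0^1\frac{\min\{\rho,u\}-\rho u}{J(u)}\,du .$$
Then $\Lambda(0)=\Lambda(1)=0$ and $\Lambda''=-1/J$. So $X_J$ has the law of $\Lambda'(U)$, with $U$ uniform on $[0,1]$. Put
$$h(z)=\mathbb E(X_J+z)_+,\qquad h_a(z)=a\,h(z/a)=\max_{0\le\rho\le1}\big(\rho z+a\Lambda(\rho)\big)\quad(a>0).$$

The function $h$ is convex, $h'$ is Lipschitz, and $h''=J(h')$ on the open interval $\mathcal I=\{0<h'<1\}$. The difference $h(z)-z_+$ is nonnegative and 1-Lipschitz. It vanishes outside $\mathcal I$, tends to $0$ at $\pm\infty$, and has maximum $h(0)=\max\Lambda$. The formula for $h_a$ gives
$$h_{a'}\ge h_a+(a'-a)\Lambda(h_a'),\qquad|h_{a'}-h_a|\le|a'-a|\,h(0).\tag{3}$$
Since $J(u)\ge cu(1-u)$, we also have
$$\Lambda(\rho)\le\tfrac1c\big(-\rho\ln\rho-(1-\rho)\ln(1-\rho)\big)\le C_2\sqrt{J(\rho)}.\tag{4}$$

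All of this applies to $J_v$ in place of $J$, and then $\mathcal I=\mathbb R$. By dominated convergence, the profile $h$ of $J_v$ tends uniformly to that of $J$ as $v\to\infty$.

### 5.2 One Block of Rounds

From now on $B=\gamma b\to\infty$ and $n/B\to\infty$. Fix a center $x_0$ at distance at least $\sqrt{nB}$ from $0$ and $n$. We say that $w$ is *below $\varphi$ within radius $M$* if
$$H_w(x,y)\le B\,\varphi\big((x-y)/B\big)\qquad\text{for all }|x-x_0|\le MB\text{ and all }y\in\mathbb Z .$$
*Above* is defined by the reverse inequality.

Such bounds can be checked one point at a time. Let $\varphi$ be uniformly continuous, and let $\varphi(z)-z_+$ have finite limits at $\pm\infty$. Suppose the displayed inequality holds up to $o(B)$, in probability, at each point with $|x-x_0|\le MB$ and $y=x_0+O(B)$. Then, for every $\eta>0$, $w$ is below $\varphi+\eta$ within radius $M$ with probability $1-o(1)$. To see this, take a union bound over a finite grid of spacing $c\eta B$. The Lipschitz property handles points between grid points, and the monotonicity in (H1) handles distant $y$. The same holds for lower bounds if both limits are at most $0$, since $\Delta_w\ge0$ then handles distant $y$. We use this reduction without further comment.

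Let $\Gamma_\delta$ denote convolution with the centered Gaussian of variance $2\delta$.

**Lemma 5.1.** *Fix $M\ge0$ and $\delta,\eta>0$. Let $\varphi$ be convex, let $\varphi'$ be $C_\varphi$-Lipschitz, and let $\varphi(z)-z_+$ have finite limits at $\pm\infty$. Run the process from $w$ for $T=\lceil\delta B\rceil$ rounds, ending at $\pi'$. The following hold with probability $1-o(1)$, uniformly in $w$ and $x_0$.*

1. *If $w$ is below $\varphi$ within radius $M+2v\delta$, then within radius $M$ the state $\pi'$ is below*
$$\Gamma_\delta\big(\varphi-\delta J_v(\varphi')\big)+C_\varphi v^2\delta^2+\eta .$$
2. *If $w$ is above $\varphi$ within radius $M+2v\delta$, then within radius $M$ the state $\pi'$ is above*
$$\Gamma_\delta\varphi-\delta J\big((\Gamma_\delta\varphi)'\big)-C_\varphi v^2\delta^2-\eta .$$

*Proof.* The block has $m=bnT$ mixing steps, so $m/n=O(B^2)$. By Lyapunov's central limit theorem, $S_m/B$ converges to the Gaussian of variance $2\delta$, and its variance converges too. Therefore
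$$\mathbb E\psi(z+S_m/B)\to\Gamma_\delta\psi(z)\quad\text{uniformly in }z\tag{5}$$
for every uniformly continuous $\psi$.

*Statement 1.* The hypotheses imply $0\le\varphi'\le1$. Within distance $vT$ of a point $x$, the function $B\varphi((\cdot-y)/B)$ differs from its tangent at $x$ by at most $BC_\varphi v^2\delta^2$. By Lemma 2.2, with probability $1-o(1)$, $R(w)$ is below
$$\psi=\varphi-\delta J_v(\varphi')+C_\varphi v^2\delta^2+\eta/3$$
within radius $M$. On this event, (5) gives $Q^mH_{R(w)}(x,y)\le B\,\Gamma_\delta\psi((x-y)/B)+o(B)$. Apply Lemma 3.3 with a function $\chi$ that rises from $0$ to $1$ on the interval of length $\eta B/3$ starting at this bound. The error term is $O(1/B)$, and the statement follows.

*Statement 2.* The limits of $\varphi(z)-z_+$ are at most $0$, because $\Delta_w$ vanishes for distant $y$. By Corollary 3.4 and (5), $Gw$ is above $\Gamma_\delta\varphi-\eta/2$ within radius $M+2v\delta$, with probability $1-o(1)$. The derivative of $\Gamma_\delta\varphi$ lies in $[0,1]$ and is $C_\varphi$-Lipschitz. So Lemma 2.2 gives the required bound for $R(Gw)$. Lemma 3.1 transfers it to $\pi'$. ∎

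### 5.3 Convergence of the Heights

**Proposition 5.2.** *In the setting of Theorem 1, let $x_0$ be uniform in $[n]$ and independent of the process. For every $z\in\mathbb R$,*
$$H_{\pi_t}(x_0,x_0-\lfloor zB\rfloor)/B\to h(z)\quad\text{in probability.}$$

*Proof.* The condition on the center holds with probability $1-o(1)$. We apply Lemma 5.1, with $\eta=\delta^2$, to a fixed number of blocks ending at time $t$. They last $O(Bn)=o(n^2)$ time steps, so Theorem 2 applies at their start. Terms $o(\delta)$ below refer to $\delta\to0$ and do not depend on $n$.

*Upper bound.* Fix $v$, a small $\varepsilon>0$ and a large $A$. In this part, $h$ and $\Lambda$ are those of $J_v$. Put
$$\theta=\frac{\varepsilon^2}{C_2^2A},\qquad M=\frac{2vA}\theta=O(A^2).$$

We first bound the initial state. Let $k=\lceil\sqrt A\,B\rceil$. For any fixed offset $x-x_0$, Theorem 2 and (H2) give $\mathbb E\Delta(x,x\pm k)\le CBe^{-c\sqrt A}$. Apply Markov's inequality at $O(M/\varepsilon)$ equally spaced offsets, and use (H1). Except with probability $O(A^2e^{-c\sqrt A})$, we obtain
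$$\Delta(x,y)\le\varepsilon B+(k-|x-y|)_+\qquad\text{for all }|x-x_0|\le MB\text{ and all }y.$$
Since $h_A(z)-z_+\ge(Ah(0)-|z|)_+$, for large $A$ the initial state is then below $h_A+\varepsilon$ within radius $M$.

Now let $1+\varepsilon\le a\le A$ and write $\rho=h_a'(z)$. The function $h_a''=J_v(h_a')/a$ is bounded and uniformly continuous on $\mathbb R$. So, uniformly in $z$ and $a$,
$$\begin{aligned}\Gamma_\delta\big(h_a-\delta J_v(h_a')\big)&=h_a-\delta(1-1/a)J_v(\rho)+o(\delta)\\&\le h_{a-\theta\delta}+\delta\big(\theta\Lambda(\rho)-\tfrac\varepsilon2J_v(\rho)\big)+o(\delta)\\&\le h_{a-\theta\delta}+\delta\,\frac{C_2^2\theta^2}{2\varepsilon}+o(\delta),\end{aligned}$$
by (3) and (4).

Thus each block lowers $a$ by $\theta\delta$, at the price of the displayed additive error and a loss of $2v\delta$ in radius. Choose $\delta$ so that a whole number of blocks takes $a$ from $A$ to $1+\varepsilon$. There are at most $A/(\theta\delta)$ blocks, so the total loss in radius is at most $M$. The additive errors sum to at most $\varepsilon/2+o(\delta)/\delta$, which is less than $\varepsilon$ for small $\delta$.

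Hence $\pi_t$ is below $h_{1+\varepsilon}+2\varepsilon$ within radius $0$, except with probability $O(A^2e^{-c\sqrt A})+o(1)$. Let $A\to\infty$, then $\varepsilon\to0$, then $v\to\infty$.

*Lower bound.* Now $h$ is the profile of $J$. Fix a small $\varepsilon>0$ and put $a_0=\varepsilon/h(0)$. Every permutation is above $h_{a_0}-\varepsilon$, because this function is at most $z_+$.

The set $\mathcal Z=\{z:h(z)-z_+\ge\varepsilon/2\}$ is a compact subset of $\mathcal I$. Let $j_0>0$ be the minimum of $J(h')$ on $\mathcal Z$, and put $\theta=\varepsilon j_0/(2h(0))$. We claim that, for small $\delta$ and $a_0\le a\le1-\varepsilon$, one block turns the lower bound $h_a-\varepsilon$ into $h_{a+\theta\delta}-\varepsilon$.

If $z/a\notin\mathcal Z$, then (3) gives $h_{a+\theta\delta}(z)-\varepsilon\le z_+$, and there is nothing to prove. For $z/a\in\mathcal Z$, we use that $h$ is $C^2$ near $\mathcal Z$ and that $h'$ is Lipschitz. Uniformly at these points,
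$$\Gamma_\delta h_a-\delta J\big((\Gamma_\delta h_a)'\big)=h_a+\delta(1/a-1)J(h_a')+o(\delta)\ge h_{a+\theta\delta}+\tfrac12\delta\varepsilon j_0+o(\delta).$$
The margin absorbs the $O(\delta^2)$ error in Lemma 5.1, which proves the claim. Starting from a large enough radius, finitely many blocks show that $\pi_t$ is above $h_{1-\varepsilon}-\varepsilon$ within radius $0$, with probability $1-o(1)$. Let $\varepsilon\to0$. ∎

### 5.4 Proof of the Zero–One Principle

**Lemma 5.3.** *Let $B\to\infty$ and $n/B\to\infty$. Let $w\in\mathcal S_n$ be random, and let $X$ be integrable with a density. Suppose that:*

- *for an independent uniform $x_0$ and every $z$, $\ H_w(x_0,x_0-\lfloor zB\rfloor)/B\to\mathbb E(X+z)_+$ in probability;*
- *$\limsup\mathbb EN_{\lfloor MB\rfloor}(w)/(Bn)\to0$ as $M\to\infty$.*

*Then the empirical distribution of $(w(i)-i)/B$ converges in probability to the law of $X$. Also $\operatorname{tdev}(w)/(Bn)\to\mathbb E|X|$ and $K(w)/(Bn)\to\mathbb E(X-X')_+$ in $L^1$, where $X'$ is an independent copy of $X$.*

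*Proof.* Let $\nu$ put mass $1/B$ at each point $((i-x_0)/B,\,(w(i)-x_0)/B)$. The mass of a rectangle is an alternating sum of four values of $H_w/B$. Shifting $x_0$ by $O(B)$ changes its law by $o(1)$ in total variation, so each of the four values converges. Hence $\nu$ converges vaguely, in probability, to the image of $\mathrm{Leb}\otimes\mathrm{Law}(X)$ under $(s,X)\mapsto(s,s+X)$. This limit is absolutely continuous.

It follows that the fraction of $i\in(x_0,x_0+B]$ with $(w(i)-i)/B$ in a given bounded interval converges to the probability that $X$ lies in it. Next, count the inversions whose left index lies in $(x_0,x_0+B]$ and whose two items both have deviation at most $MB$. Divided by $B^2$, this is the $\nu\otimes\nu$-measure of a bounded set with null boundary. It therefore converges to $\mathbb E[(X-X')_+;\,|X|,|X'|\le M]$. Both quantities are bounded, so they converge in $L^1$, and so do their averages over $x_0$.

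It remains to remove the truncation. For the total deviation, this is the second hypothesis. For inversions, charge each one to its item of larger deviation. An item of deviation $d$ is charged only by partners within $2d$ positions, hence at most $4d$ times. So at most $8N_{\lfloor MB/2\rfloor}(w)$ inversions were omitted. ∎

*Proof of Theorem 1.* Proposition 5.2 and Theorem 2 supply the hypotheses of Lemma 5.3. Finally, the substitution $\rho=\bar F(z)$ gives
$$\mathbb E(X_J-X_J')_+=\int\bar F(1-\bar F)\,dz=\int_0^1\frac{\rho(1-\rho)}{J(\rho)}\,d\rho .\qquad∎$$

## 6 Exact Constants for Insertion Sort

In this section $b$ is fixed, $f=0$, and $D$ is symmetric. A *pass* inserts the items in positions $2,\dots,n$ in turn. An insertion compares the item with its left neighbor and swaps them if they are out of order. It continues until a comparison causes no swap or the item reaches position $1$.

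### 6.1 The Evolution Alone

On $\mathbb Z$, let each rank start jumps at rate one, with independent lengths distributed as $D$. Up to time $\tau$, a given threshold is crossed by a Poisson number of jumps with mean $\tau\mathbb E|D|$. By ergodicity, the uncrossed thresholds split $\mathbb Z$ into finite intervals, so the jumps define a permutation $g_\tau$. The functions in Theorem 3 are
$$\kappa(\tau)=\mathbb E\#\{j>0:g_\tau(j)<g_\tau(0)\},\qquad\mu(\tau)=\mathbb E|g_\tau(0)| .$$

We also use two *markers* $y^-\le y^+$, both started at a threshold $y$. A jump permutes an interval $[p,p']$ of ranks. If $p\le y^-<p'$, we reset $y^-$ to $p-1$. If $p\le y^+<p'$, we reset $y^+$ to $p'$. Call an item *low* if its rank is at most $y^-$, and *high* if its rank exceeds $y^+$. The sets of low items and of high items can only shrink.

Put $W=\lceil\log^{20}n\rceil$. We write "polylog" for a quantity bounded by a fixed power of $\log n$. The next two lemmas are proved in Appendix A.3.

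**Lemma 6.1.** *Fix a stretch of $5n^2$ time steps. With probability $1-n^{-\omega(1)}$, the following hold for every window inside it, where $T$ is the length of the window in rounds.*

1. *Every jump has length at most $\log^2n$, and no rank changes by more than $\sqrt{T+1}\log^4n$.*
2. *Markers started at the beginning of the window move by at most $(T+1)\log^4n$.*
3. *If the window has at most $10W\sqrt n$ time steps, each interval of at most $3\sqrt n$ ranks is touched by at most $W^2$ jumps.*
4. *Let $T\le2W$, let $g$ be the product of the mixing steps, and let $I\subseteq[n]$ be an interval with $\sqrt n\le|I|\le2\sqrt n$. Then $g$ has $(\kappa(bT)+o(1))|I|$ inversions within $I$, and $\sum_{i\in I}|g(i)-i|=(\mu(bT)+o(1))|I|$. The errors are uniform.*

**Lemma 6.2.** *The function $\kappa$ is continuous, nondecreasing and concave. As $\tau\to\infty$, $\kappa(\tau)\sim\sqrt{2\gamma\tau/\pi}$ and $\mu(\tau)\sim\sqrt{4\gamma\tau/\pi}$. For $D=\pm1$, in terms of modified Bessel functions,*
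$$\kappa(\tau)=\tfrac14e^{-4\tau}\big((1+8\tau)I_0(4\tau)+8\tau I_1(4\tau)\big)-\tfrac14 .$$

We apply Lemma 6.1 to the $5n^2$ time steps before $t$. On its event, the rest of the argument is deterministic.

### 6.2 Reaching Small Deviations

**Lemma 6.3.** *Suppose that, between two insertions, no rank above $y$ precedes a rank at most $y$ in the prefix inserted so far. Start the markers at $y$. Then, after each later insertion of the pass, no high item precedes a low item in the inserted prefix.*

*Proof.* Shrinking the two sets preserves the property, so consider an item whose insertion has just ended. If it is low, it stopped in position $1$ or behind a smaller item. That item is low too, so no high item precedes either of them. If it is high, it was high throughout its insertion. Every item it passed was larger at that moment, hence high, and so is never low. ∎

**Lemma 6.4.** *After the first $3n^2$ time steps of the stretch, every pass lasts at most $W$ rounds, $\operatorname{mdev}\le W$ at all times, and every insertion moves its item by at most $3W$ positions.*

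*Proof.* Consider a complete pass with $P$ swaps. It lasts $T\le1+P/n$ rounds. Apply Lemma 6.3 at its start, for every $y$. By Lemma 6.1(2), at the end of the pass
$$\text{inverted items differ in rank by at most }3(T+1)\log^4n.\tag{6}$$
Any bound on the rank differences of inverted items also bounds $\operatorname{mdev}$.

By Lemma 6.1(1), at most $V=2n\sqrt{T+1}\log^4n$ pairs change their true order during the pass. No pair is swapped twice in a pass. Among the pairs that keep their true order, each swap removes an inversion and none is created. Hence $K$ decreases by at least $P-2V$.

Call the pass *long* if $P\ge n\log^{10}n$, and *short* otherwise. A long pass takes at most $2P$ steps and decreases $K$ by at least $P/2$. So consecutive long passes take at most $2n^2$ steps in total. Any pass takes at most $n^2/2$ steps, so a complete short pass ends within the first $3n^2$ steps.

By (6), a short pass ends with $K\le4n\log^{14}n$. Long passes preserve this bound, so it holds at the end of all later passes. Those passes therefore have $P\le8n\log^{14}n$ and $T\le9\log^{14}n$.

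A pair that is inverted during such a pass was either inverted at its start or has changed its true order since. By (6) and Lemma 6.1(1), its ranks differ by at most $W$. So $\operatorname{mdev}\le W$ throughout. An inserted item starts and ends within $W$ of its rank, and that rank changes by less than $W$ during the pass. ∎

### 6.3 Proof of Theorem 3

Partition $[n]$ into intervals of length between $\sqrt n$ and $2\sqrt n$. A *visit* to an interval $I$ consists of the insertions of its positions during one pass. We consider the passes covered by Lemma 6.4, in which a visit takes at most $10W\sqrt n$ steps.

**A visit sorts almost all of its interval.** Let $y\in I$ be more than $W$ from both ends of $I$, and suppose no jump crosses $y$ during the visit. By Lemma 6.1(1,3), this excludes only polylog thresholds. At the start of the visit, the inserted prefix contains only ranks at most $y$. At its end, the prefix contains all such ranks. The markers do not move, so by Lemma 6.3 these ranks then fill the first $y$ positions. Hence, at the end of the visit, $\pi(i)=i$ for all but polylog indices $i\in I$.

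**Between visits.** Until the next visit to $I$ begins, swaps affect only its last $3W$ positions. So $\pi(i)=g(i)$ for all but polylog indices $i\in I$, where $g$ is the product of the mixing steps since the visit. In both $\pi$ and $g$, every index has polylog deviation and lies in polylog inversions. By Lemma 6.1(4), $T$ rounds after the visit,
$$I\text{ contains }(\kappa(bT)+o(1))|I|\text{ inversions and has total deviation }(\mu(bT)+o(1))|I|.\tag{7}$$

**The cost of a visit.** Among the items that start a visit in $I$, only polylog pairs change their true order during it, and only polylog pairs are inverted at its end. There are $O(W^2)$ swaps with items from outside $I$. So the number of swaps equals the initial number of inversions in $I$, up to polylog. Each insertion makes one further comparison, except for at most $3W$ insertions that reach position $1$.

Number the visits consecutively. Let visit $j$ be to $I_j$, and let it begin $\ell_j$ rounds after the previous visit to $I_j$ ended. By (7), it takes $(F(\ell_j)+o(1))|I_j|$ steps, where
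$$F(\ell)=1+\kappa(b\ell).$$

**The fixed point.** The time $n\ell_j$ is spent on one visit to each of the other intervals. Their lengths sum to $n-O(\sqrt n)$, and all $\ell_i\le2W$. Hence $\ell_j$ is within $o(1)$ of a weighted average of values $F(\ell_i)$ from the current and preceding passes.

Fix $0<\varepsilon<1$. If all $\ell_i$ lie in $[u,u']$ from some pass on, then they lie in $[F(u)-\varepsilon,F(u')+\varepsilon]$ from the next pass on. By Lemma 6.2, each of $F$ and $F\pm\varepsilon$ is nondecreasing, concave, positive at $0$, and $O(1+\sqrt\ell)$. Each therefore has a unique fixed point, which attracts all of $[0,\infty)$. The fixed points of $F\pm\varepsilon$ tend to the fixed point $L$ of $F$ as $\varepsilon\to0$.

Since $F(u)+\varepsilon\le u/2$ for large $u$, it takes $O(\log W)$ iterations to bring $[0,2W]$ into a bounded range. So after $\lceil\log n\rceil$ passes, which take fewer than $n^2$ steps, all $\ell_j$ equal $L+o(1)$. From then on, every visit takes $(L+o(1))|I_j|$ steps.

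At time $t$, suppose the intervals visited since the last visit to $I$ have total length $un$. Then that visit ended $Lu+o(1)$ rounds ago. The interval currently being visited, and the inversions between different intervals, contribute $o(n)$. Summing (7) over the intervals gives Riemann sums for the two integrals in the theorem.

Finally, let $b\to\infty$. Lemma 6.2 gives $L\sim\sqrt{2\gamma bL/\pi}$, so $L\sim2\gamma b/\pi$. The two integrals are asymptotic to $\frac23L$ and $\frac{2\sqrt2}3L$. ∎

## 7 The Optimal Constant

In this section $f=0$.

### 7.1 Lower Bound

**Lemma 7.1.** *Every flux satisfies $\int_0^1J\le1/2$.*

*Proof.* Fix $k$. Take a static input with $k$ classes of equal keys, arranged in the repeating pattern $1,2,\dots,k$, where class $1$ has the largest key. Run $T$ rounds, with $T\to\infty$ and $n/T\to\infty$. Equal keys are never swapped.

Let $H_c(x)$ be the final number of items of classes $1,\dots,c$ in the first $x$ positions. Put $j_c=J(c/k)$ for $0<c<k$, and $j_0=j_k=0$. Apply Lemma 2.2, with $v$ so large that $J_v(c/k)=j_c$. It shows that there is an outcome of the run in which
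$$H_c(x)=cx/k-j_cT+o(T)$$
for all $c$ and all but $o(n)$ positions $x$.

An item of class $c$ ending at such an $x$ is the $p$-th of its class, where $p=H_c(x)-H_{c-1}(x)$. It started behind $(c-1)p$ larger items and ends behind $H_{c-1}(x)$. So it was the smaller item in
$$(c-1)p-H_{c-1}(x)=\big(c\,j_{c-1}-(c-1)j_c\big)T+o(T)$$
swaps. Each class has $n/k-o(n)$ such items. Summing over classes counts $(2nT/k)\sum_cj_c-o(nT)$ swaps, and there are at most $nT$. Thus $\frac2k\sum_cj_c\le1$. Let $k\to\infty$. ∎

By Lemma 7.1 and the Cauchy–Schwarz inequality,
$$\int_0^1\frac{\rho(1-\rho)}{J(\rho)}\,d\rho\ge2\Big(\int_0^1\sqrt{\rho(1-\rho)}\,d\rho\Big)^2=\frac{\pi^2}{32}.$$
Equality holds for $J^*(\rho)=\frac4\pi\sqrt{\rho(1-\rho)}$.

### 7.2 Matching Schedules

**Lemma 7.2.** *Let $J$ be piecewise linear with nodes $c/k$, rational values at the nodes, and strictly decreasing slopes $v_1>\dots>v_k$. Suppose $J(0)=J(1)=0$ and $\int_0^1J=1/2$. Then $J$ is the flux of a fair deterministic periodic schedule.*

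*Proof.* Start a particle at every integer, and give velocity $v_c$ to those congruent to $c$ modulo $k$. Keep the particles in a list indexed by $\mathbb Z$ and ordered by location. Each overtaking is a swap at some cut of this list. We resolve simultaneous overtakings into adjacent swaps by a fixed periodic rule.

The velocities are rational and sum to zero, so the pattern of cuts is periodic in space and time. The list index of a particle stays within $O(1)$ of its location. The number of swaps per unit length and unit time is
$$\frac1{k^2}\sum_{c<c'}(v_c-v_{c'})=\frac2k\sum_cJ(c/k)=1 .$$
Our schedule lists, in time order, those cuts that lie in $[n-1]$. For $T\le n$, a stretch of $T$ rounds then corresponds to time $T+O(1)$.

Given $\rho\in[(c-1)/k,c/k]$, mark with ones all particles of classes $1,\dots,c-1$ and an evenly spaced fraction $k\rho-c+1$ of class $c$. The mark of an overtaking particle is never smaller than that of the particle it passes. So the sorting steps move the marks exactly as the particles move. In time $T$, the net number of ones crossing any cut is $J(\rho)T+O(1)$. Taking $\rho=1/k$ shows that every cut is used in every period, so the schedule is fair.

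A period contains boundedly many overtaking times, and at most $k$ particles meet at a point. Hence the height at $x$ after $T$ rounds depends only on the initial heights within distance $O(T)$. There, the height of any string of density $\rho$ agrees with that of the marks up to a constant and an error $O(1)$. Monotonicity of (1) shows that its height at $x$ also drops by $J(\rho)T+O(1)$. The drop cannot exceed $\Delta_\sigma(x)$, so Definition 2.1 holds. ∎

*Proof of Theorem 4.* Interpolate $J^*$ at the points $c/k$. Perturb the interior values slightly to rationals, keeping the slopes strictly decreasing, and rescale to integral $1/2$. By Lemma 7.2 these functions are fluxes. They converge to $J^*$, and by concavity they are bounded below by a fixed positive multiple of $\min\{\rho,1-\rho\}$. Dominated convergence shows that their constants tend to $\pi^2/32$. ∎

## Appendix

### A.1 Tools

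Besides the Chernoff and Hoeffding bounds, we use two published results.

**Kolmogorov–Rogozin inequality** [Rog61]. If $S_m$ is a sum of $m$ independent copies of an integer random variable whose largest atom is $p<1$, then $\max_z\mathbb P(S_m=z)\le C/\sqrt{m(1-p)}$ for an absolute constant $C$.

**Current of the exclusion process** [FF94]. Consider the nearest-neighbor exclusion process on $\mathbb Z$ with right rate $1-f$ and left rate $f$, started from independent Bernoulli($\rho$) occupations. The net number of particles crossing a fixed bond by time $T$, divided by $T$, converges in probability to $(1-2f)\rho(1-\rho)$.

### A.2 The Four Fluxes

Let $H_{\rm s}$ be the height of the sorted string. Since $T\le n$, a stretch of $T$ rounds contains $T+O(1)$ passes of $n-1$ steps. An incomplete pass changes each height by at most one. The drop in height never exceeds $\Delta_\sigma(x)$, so a drop of $J(\rho)T+o(T)$ suffices for Definition 2.1.

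**Bubble Sort.** By (1), a forward pass replaces $H(x)$ by $\max\{0,H(x+1)-1\}$. So $T$ passes give $\max\{0,H(x+T)-T\}$. Heights never fall below $H_{\rm s}\ge0$, so this equals $\max\{H_{\rm s}(x),H(x+T)-T\}$. The flux is $1-\rho$.

**Cocktail Sort.** A backward pass replaces $H(x)$ by $\max\{H_{\rm s}(x),H(x-1)\}$. So a forward pass followed by a backward pass gives $\max\{H_{\rm s}(x),H(x)-1\}$. The flux is $1/2$.

**Odd–Even Sort.** Put $\tilde H(x)=2H(x)-x$. A sorting step sets $\tilde H(x)$ to $\max\{\tilde H(x-1),\tilde H(x+1)\}-1$. After $k$ alternating phases, the value at a cut $x$ of the last phase is
$$\max\{\tilde H(z):|z-x|\le k,\ z\equiv x+k \bmod 2\}-k .$$
At density $\rho$, the height therefore drops by $k\min\{\rho,1-\rho\}+O(1)$, and $k=2T+O(1)$.

**Naïve Sort.** Generate the cuts by independent rate-one Poisson clocks. Then $T$ rounds end at time $T+o(T)$, and this discrepancy involves only $o(T)$ steps at $x$, in probability. In continuous time, the dynamics is the exclusion process of Appendix A.1.

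For information to travel $10T$ cuts within time $2T$, these cuts must ring in order. This has probability at most $(2T)^{10T}/(10T)!=o(1)$. So only the initial heights within distance $11T$ of $x$ matter. There, up to a constant, a string of density $\rho$ has height within $o(T)$ of a Bernoulli($\rho$) string, with probability $1-o(1)$. Monotonicity and [FF94] give a drop of $(1-2f)\rho(1-\rho)T+o(T)$. Changing $\rho$ by $\varepsilon$ changes the relevant heights by $O(\varepsilon T)$, so a finite grid of densities gives uniformity in $\rho$.

### A.3 Deferred Proofs

*Proof of Lemma 6.1.* There are polynomially many windows, items and intervals, so it suffices to bound each failure probability by $n^{-\omega(1)}$.

*Statement 1.* The exponential moment of $D$ bounds all jump lengths. We may therefore replace $D$ by $D\mathbf 1_{|D|\le\log^2n}$. More than $\log^2n$ from the boundary, a rank then performs the centered walk of Section 3.2. A change exceeding the stated bound includes a change of at least half that size within this region. Apply the first bound in (2) with $\beta=\pm c/\sqrt{T+1}$.

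*Statement 2.* A mixing step moves a given marker with conditional probability at most $\mathbb E|D|/n$. By a Chernoff bound, the marker moves at most $(T+1)\log^2n$ times, each time by at most $\log^2n$.

*Statement 3.* The number of such jumps is binomial with mean $O(W)$.

*Statement 4.* First consider the process on $\mathbb Z$ for a fixed time $\tau\le3bW$. Let $Y_i$ be either $|g_\tau(i)-i|$ or $\#\{j>i:g_\tau(j)<g_\tau(i)\}$. Both are bounded by the number of times item $i$ changes order with another item. This number is a compound Poisson process with mean $2\tau\mathbb E|D|$, and its jumps have exponential tails. In particular, $\kappa$ and $\mu$ are Lipschitz, and the number exceeds any $d\ge W^2$ with probability at most $e^{-cd}$.

Let $Y_i'$ be the same statistic, computed from only the jumps started within $W^3$ of $i$, with partners $j\le i+2W^2$, and capped at $W^2$. By the preceding tail bound and the exponential moment of $D$, we have $Y_i'=Y_i$ except with probability $n^{-\omega(1)}$. So $\mathbb EY_i'=\mathbb EY_i+o(1)$ by Cauchy–Schwarz. The $Y_i'$ are independent within each residue class modulo $2W^3+1$. Hoeffding's inequality on each class shows that their average over $I$ is within $n^{-1/8}$ of its mean, except with probability $n^{-\omega(1)}$.

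Now realize the mixing steps as the successive jumps started in $[n]$. With probability $1-n^{-\omega(1)}$, the following hold for all windows of $T\le2W$ rounds:

- the window has duration $bT+o(1)$ in continuous time;
- the finite and infinite processes over the window agree on all items further than $W^3$ from the boundary;
- between consecutive multiples of $1/n$ in time, at most $\log^2n$ jumps start in $[n]$.

The first and third follow from Poisson concentration, and the second from the same tail bounds as above. Take a union bound over windows whose endpoints are multiples of $1/n$. Rounding the endpoints, the boundary of $[n]$, and inversions leaving $I$ each change the sums by polylog. Since $\kappa$ and $\mu$ are Lipschitz, the statement follows. ∎

*Proof of Lemma 6.2.* Continuity was shown in the last proof. The coupling used there also shows that $\kappa(\tau)=\lim_n\mathbb EK(g)/n$, for either of two choices of $g$. One is the product of $\lfloor\tau n\rfloor$ mixing steps. The other is the continuous-time process on $[n]$ in which jumps leaving $[n]$ are discarded.

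*Concavity.* The inverse of the jump $(j,s)$ is $(j+s,-s)$. As $D$ is symmetric, the second process is reversible for the uniform measure. For a uniform $w$ independent of $g$, and $\phi_{ij}(w)=\mathbf 1_{w(i)>w(j)}$,
$$K(g)=\sum_{i<j}\big(\phi_{ij}(gw)-\phi_{ij}(w)\big)^2 .$$
By the spectral theorem, $\mathbb EK(g)$ is a nonnegative combination of functions $1-e^{-\alpha\tau}$ with $\alpha\ge0$. It is therefore nondecreasing and concave, and so is $\kappa$.

*Asymptotics.* The variable $g_\tau(0)$ is centered compound Poisson with variance $2\gamma\tau$, so the central limit theorem gives the claim for $\mu$. For $\kappa$, let $\tau\to\infty$ and $B=\sqrt{\gamma\tau}$. Let $g$ be the product of $m=\lfloor\tau n\rfloor$ mixing steps, with $n$ growing so fast that $n/B\to\infty$ and $\mathbb EK(g)/n=\kappa(\tau)+o(1)$.

Corollary 3.4, applied to the identity permutation, gives the first hypothesis of Lemma 5.3 with $X\sim N(0,2)$. Lemma 3.2 and (H2) give $\mathbb EN_k(g)\le n\,\mathbb E(|S_m|-k)_+$, which implies the second. Hence $\kappa(\tau)/B\to\mathbb E(X-X')_+=\sqrt{2/\pi}$.

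*Adjacent swaps.* Let $u_k(\tau)$ be the probability that two items initially $k$ apart are inverted, so that $\kappa=\sum_{k\ge1}u_k$. The backward equations for their signed distance are
$$u_1'=2(u_2-u_1)+1-2u_1,\qquad u_k'=2(u_{k+1}-2u_k+u_{k-1})\quad(k\ge2),$$
with $u_k(0)=0$. The Laplace transforms are bounded in $k$, so they equal $\hat u_k(s)=z^k/(2s)$, where $z\in(0,1)$ solves $2(1-z)^2=sz$. Their sum is $(\sqrt{1+8/s}-1)/(4s)$. To invert it, use that $e^{-4\tau}I_0(4\tau)$ has transform $1/\sqrt{s(s+8)}$ and antiderivative $\tau e^{-4\tau}(I_0(4\tau)+I_1(4\tau))$. ∎
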